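\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[small]{titlesec}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\hit}{hit}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

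\begin{document}

\title{The cover time of random walk on supercritical dynamical percolation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the cover time of random walk on supercritical dynamical percolation on $\Z_n^2$ when the edges refresh at a vanishing rate $\mu=n^{-2\alpha+o(1)}$, with $0\le\alpha<1$. It is asymptotic to $\frac{2\rho}{\pi\theta D}n^2(\log n)^2$, where $\theta$ is the density of the infinite cluster, $D$ is the diffusion constant on it, and $\rho=1-\alpha+\alpha/\theta$. For $\alpha>0$ this exceeds the prediction of Brownian approximation by the factor $\rho$. In that case we also find the limit law of the cover time and of the last visited vertices. The law is Gumbel, shifted by the logarithm of the mass of a Gaussian multiplicative chaos. In contrast with simple random walk, the chaos is subcritical, with parameter $2/\sqrt\rho$.
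\end{abstract}

\section{Introduction}

This paper concerns the time that \emph{random walk on dynamical percolation} needs to visit every vertex of the torus $\Z_n^2$. The model is due to Peres, Stauffer and Steif \cite{PSS}. The \emph{environment} $\eta_t\in\{0,1\}^{E(\Z_n^2)}$ records which edges are open at time $t$. At rate $\mu=\mu_n$, independently for different edges, the state of an edge is replaced by a fresh Bernoulli($p$) variable. The walker $X$ crosses each open edge at its current position at rate $1/4$. Although $X$ is not a Markov chain, the pair $M_t=(X_t,\eta_t)$ is one. It is reversible for $u\times\pi_p$, the product of the uniform measure and the percolation measure.

Let $\sigma_y$ be the hitting time of $y$ by $X$, let $\tau_{\cov}=\max_y\sigma_y$ be the \emph{cover time}, and put
\begin{equation}
t_*=\E_{u,\pi_p}[\sigma_0],\qquad t_{\hit}=\max_{x,y}\E_{x,\pi_p}[\sigma_y],\qquad t_{\cov}=\max_{x,\eta_0}\E_{x,\eta_0}[\tau_{\cov}].
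\end{equation}
Below the critical point, the orders of the hitting and cover times were found in every dimension by Peres, Stauffer and Steif and by Markering, respectively. In the plane $p_c=1/2$, and their results read as follows.

\begin{theorem}[{\cite[Theorem 1.12]{PSS}, \cite[Theorem 1.3]{Markering}}]
For $p\in(0,1/2)$ we have $t_{\hit}\asymp n^2(\log n)/\mu$ and $t_{\cov}\asymp n^2(\log n)^2/\mu$, uniformly in $\mu\le1$.
\end{theorem}

The proofs use regeneration times that are not available, uniformly in $\mu$, above the critical point. In that regime Peres, Sousi and Steif \cite{PSoS} bounded the mixing time up to logarithmic factors when the infinite cluster has density above $1/2$. Gu, Jiang, Peres, Shi, Wu and Yang \cite{Gu} showed that the walk is diffusive uniformly in $\mu$. The comparison theorem of Hermon and Sousi \cite{HS} bounds hitting times for all $p$, at the price of a factor $1/\mu$. For the giant cluster of a static environment, Abe \cite{AbePerc} found the order of the cover time.

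Much more is known for simple random walk, which is the case $p=1$. Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved that $\tau_{\cov}\sim\frac4\pi n^2(\log n)^2$. Abe \cite{Abe}, following Belius and Kistler \cite{BK}, showed that $\tau_{\cov}/t_*$ falls short of $2\log n$ by about $\log\log n$. Limit laws were obtained recently by Louidor and Saglietti \cite{LS} for wired domains, by Zhou \cite{Zhou} for $\Z_n^2$, and by Dembo, Rosen and Zeitouni \cite{DRZ} for Brownian motion on the torus. They are randomly shifted Gumbel laws, and on $\Z_n^2$ the shift is the logarithm of the mass of a \emph{critical} Gaussian multiplicative chaos.

We show that slowly refreshing supercritical percolation changes both the leading constant and the limit law. Fix $p\in(1/2,1)$. Let $\theta\in(0,1)$ be the density of the infinite cluster of static percolation on $\Z^2$, and let $D>0$ be the asymptotic variance per unit time of one coordinate of the walk on that cluster. We assume throughout that
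\begin{equation}\label{eq:assumption}
\mu\to0,\qquad \frac{\log(1/\mu)}{2\log n}\to\alpha\in[0,1),\qquad\text{and we put}\quad \rho=1-\alpha+\frac\alpha\theta .
\end{equation}

\begin{theorem}[Hitting and cover times]\label{th:first}
As $n\to\infty$,
\begin{equation}
t_{\hit}\sim t_*\sim\frac{\rho}{\pi\theta D}\,n^2\log n,\qquad t_{\cov}\sim\frac{2\rho}{\pi\theta D}\,n^2(\log n)^2 .
\end{equation}
Moreover, $\tau_{\cov}/t_{\cov}\to1$ in $L^1$ for every sequence of initial states.
\end{theorem}

On large scales the walk has diffusion constant $\theta D$ (Corollary \ref{cor:R}). The constant of \cite{DPRZ} for this diffusion constant is $2/(\pi\theta D)$, so it gives the right answer exactly when $\alpha=0$.

To state the limit law, let $\T^2=\R^2/\Z^2$, and let $g$ be the function of mean zero with $-\Delta g=2\pi(\delta_0-1)$. The Gaussian free field $\Phi$ on $\T^2$ is the centred Gaussian field with covariance $g(w-w')$. For $\gamma\in(0,2)$, its \emph{multiplicative chaos} $Z_\gamma$ is the limit of the measures $\exp(\gamma\Phi_\eps(w)-\frac{\gamma^2}2\Var\Phi_\eps(w))\,dw$, where $\Phi_\eps$ is a mollification of $\Phi$. The total mass is almost surely positive and has mean one \cite{Berestycki,Shamov}.

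\begin{theorem}[Limit law]\label{th:limit}
Let $\alpha>0$ and $\gamma=2/\sqrt\rho$. For every sequence of initial states, the point process
\begin{equation}
\sum_{x\in\Z_n^2}\delta_{(x/n,\ \sigma_x/t_*-2\log n)}
\end{equation}
on $\T^2\times(-\infty,\infty]$ converges in law, in the vague topology, to the Cox process with intensity $Z_\gamma(dw)\,e^{-s}ds$. In particular, for all $s\in\R$,
\begin{equation}
\P\big(\tau_{\cov}\le t_*(2\log n+s)\big)\to\E\exp\big(-e^{-s}Z_\gamma(\T^2)\big).
\end{equation}
\end{theorem}

There is thus no $\log\log n$ correction in units of $t_*$. The last $k$ visited vertices are macroscopically separated, and in the limit they are independent samples from $Z_\gamma/Z_\gamma(\T^2)$. As $p$ and $\alpha$ vary, every $\gamma\in(0,2)$ occurs. For simple random walk, subcritical chaos is known to describe the unvisited set at a fraction of the cover time \cite{AB}; here it governs the cover time itself. We do not treat $\alpha\ge1$, or the fluctuations when $\alpha=0$.

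\subsection{Overview of the proof and outline}

The factor $\rho$ comes from two resistors in series. Between distances $\mu^{-1/2}$ and $n$ from a vertex $x$, the walk sees an averaged environment, and these scales have resistance proportional to $1-\alpha$. Within distance $\mu^{-1/2}$ it sees a frozen environment, in which $x$ can be reached only if it belongs to the infinite cluster. This happens a fraction $\theta$ of the time, so the inner scales have resistance proportional to $\alpha/\theta$. The small scales therefore carry more than their share of the resistance, and this makes the chaos subcritical.

The proof works with the Dirichlet form of $M$. Section \ref{sec:form} collects the facts that we need about static percolation and proves a Poincar\'e inequality and a homogenisation estimate. In Section \ref{sec:hitting} we make the resistor picture precise, which gives the hitting time and the upper bound in Theorem \ref{th:first}.

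In Section \ref{sec:eigen} we express the probability that a few distant vertices are unvisited through a principal eigenvalue, in the spirit of Aldous and Brown \cite{AldousBrown}. We expand this eigenvalue to second order, jointly with the occupation measure of the walk. In Section \ref{sec:isolated} we show that an unvisited vertex is unlikely to have another one nearby. The second moment has to be truncated here. On the largest scales we use the truncation of Berestycki \cite{Berestycki}. On smaller scales we count only the time during which the vertex is attached to the infinite cluster.

Section \ref{sec:limit} identifies the limit through the description of chaos by Cameron--Martin shifts \cite{Shamov}. The last step, in which a few remaining vertices are hit at independent exponential times, is the one used in \cite{Belius,LS,Zhou}.

\section{The Dirichlet form}\label{sec:form}

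We take $n$ large and write
\begin{equation}
\ell=\log n,\qquad L=\mu^{-1/2}=n^{\alpha+o(1)},\qquad \bD=\theta D .
\end{equation}
Constants $c,C$ may depend on $p$, $\alpha$ and any parameter that has been fixed. From now on $\P,\E$ refer to the stationary chain $M$, and $\bP,\bE$ refer to a single environment with law $\pi_p$. We denote Euclidean balls by $B(x,r)$ and the uniform probability measure on $B(x,r)$ by $q_{x,r}$.

For a function $f(z,\eta)$ and a function $\psi(z)$, put
\[
\bar f(z)=\bE f(z,\cdot),\qquad\langle\psi,f\rangle=\sum_z\psi(z)\bar f(z),\qquad m(f)=n^{-2}\sum_z\bar f(z),\qquad\|f\|^2=m(f^2).
\]
The average of $\bar f$ over $A\subset\Z_n^2$ is $f_A$. We say that $f$ vanishes, or is constant, \emph{at} $x$ if this is true of $f(x,\cdot)$. Let $\nabla_jf(z)=f(z+e_j)-f(z)$, and let $\partial_ef$ be $f$ minus its average over the state of the edge $e$. Define
\begin{equation}
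\cE_A(f)=\sum_{z\in A}\bE\Big[\frac14\sum_{j=1}^2\eta(z,z+e_j)\big(\nabla_jf(z)\big)^2+\mu\sum_e\big(\partial_ef(z)\big)^2\Big],\qquad\cE=\cE_{\Z_n^2}.
\end{equation}
If $\cL$ is the generator of $M$, then $\cE(f,f')=-\sum_z\bE[f'\cL f]$. The Efron--Stein inequality gives
\begin{equation}\label{eq:ES}
\sum_{z\in A}\bE(f-\bar f)^2\le L^2\cE_A(f).
\end{equation}
A \emph{cutoff at scale $r$} is a $C/r$-Lipschitz function $\zeta:\Z_n^2\to[0,1]$. If $A$ is its support and $A'$ contains the endpoints of all edges along which it changes, then
\begin{equation}\label{eq:cutoff}
\cE(\zeta f)^{1/2}\le\cE_A(f)^{1/2}+Cr^{-1}\Big(\sum_{z\in A'}\bE f^2\Big)^{1/2}.
\end{equation}

Let $\cV_t$ be the set of vertices not visited by time $n^2t$. Given $S\subset\Z_n^2$ and a potential $V(z,\eta)$, let $H_{S,V}$ be the operator on functions vanishing at $S$ whose quadratic form, relative to $\|\cdot\|$, is $\cE(f)-\sum_z\bE[Vf^2]$. Let $\lambda(S,V)$ be its lowest eigenvalue. By the Feynman--Kac formula,
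\begin{equation}\label{eq:FK}
\E\Big[\exp\Big(\int_0^{n^2t}V(M_v)\,dv\Big);\,S\subset\cV_t\Big]=m\big(e^{-tH_{S,V}}1\big)\le e^{-t\lambda(S,V)} .
\end{equation}

\subsection{Static percolation}

For an environment on $\Z^2$, let $\cC$ be the infinite cluster and let $p_t(z,z')$ be the transition probabilities of the walk when the environment is frozen. Write $T_z$ for the shift by $z$, put $\eta_j=\eta(0,e_j)$, and define
\[
\cD(\xi,\chi)=\frac14\sum_{j=1}^2\bE\big[\eta_j(\xi_j+\chi\circ T_{e_j}-\chi)^2\big],\qquad\xi\in\R^2 .
\]
We use three known results.

\begin{theorem}\label{th:static}
\begin{enumerate}
\item[(i)] Almost surely on $\{0\in\cC\}$, we have $\sup_{z\in\cC}\big|2\pi\bD t\,p_t(0,z)-e^{-|z|^2/(2Dt)}\big|\to0$ as $t\to\infty$.
\item[(ii)] With probability tending to $1$ as $r\to\infty$, every $f:\Z^2\to\R$ satisfies
\[
\sum_{z,z'\in\cC\cap B(0,r)}(f(z)-f(z'))^2\le Cr^4\sum_{\{z,z'\}\subset B(0,3r)\text{ open}}(f(z)-f(z'))^2 .
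\]
\item[(iii)] For every $\iota>0$ there are functions $\chi_1,\chi_2$ of finitely many edges such that, for all $\xi$, $\cD(\xi,\xi_1\chi_1+\xi_2\chi_2)\le(\frac12\bD+\iota)|\xi|^2$.
\end{enumerate}
\end{theorem}

Part (i) is the local limit theorem of Barlow and Hambly \cite{BH} for the blind ant, after Poissonisation. Part (ii) holds because, with high probability, the largest cluster of $[-2r,2r]^2$ has spectral gap at least $cr^{-2}$ \cite{BM,MR} and contains $\cC\cap B(0,r)$ \cite{Grimmett}. Part (iii) follows from the variational formula for the diffusion constant \cite{DFGW}; the factor $\theta$ appears because finite clusters contribute nothing.

To apply these results near a vertex $x$ of the torus, we identify $B(x,n/3)$ with a ball of $\Z^2$ and extend $\eta$ from this ball to $\Z^2$ by independent variables. These variables are included in $\bP$.

\subsection{Poincar\'e inequality}

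\begin{lemma}\label{lem:poincare}
Let $L\le r\le n$. Let $A$ be a ball $B(x,r)$ or, if $r\le n/20$, an annulus $B(x,4r)\setminus B(x,r)$. Let $A^+$ be its $r/2$-neighbourhood. Then
\begin{equation}\label{eq:poincare}
\sum_{z\in A}\bE(f-f_A)^2\le Cr^2\cE_{A^+}(f).
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
\|f-m(f)\|^2\le C\cE(f),\qquad\big\langle q_{x,r},(f-m(f))^2\big\rangle\le C\Big(1+\log\frac nr\Big)\cE(f).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r/20$ centred in $A$. For $z,z'\in B$, let $F_{z,z'}$ be the event that $z,z'\in\cC$ and that the inequality of Theorem \ref{th:static}(ii) holds for $B$. By Harris' inequality, $\bP(F_{z,z'})\ge\theta^2/2$. Hence
\[
(\bar f(z)-\bar f(z'))^2\le C\,\bE\big[(f(z)-f(z'))^2;F_{z,z'}\big]+C\Var f(z,\cdot)+C\Var f(z',\cdot).
\]
Summing over $z,z'$ and using \eqref{eq:ES} gives $\sum_{z\in B}\bE(f-f_B)^2\le Cr^2\cE_{A^+}(f)$. The set $A$ is covered by a chain of boundedly many such balls, in which consecutive balls share a positive fraction of their volume. This proves \eqref{eq:poincare}, and the case $r=n$ is the first part of \eqref{eq:gap}.

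For the second part, apply \eqref{eq:poincare} to $B(x,4r)$, to the overlapping annuli $A_k$ of inner radius $2^kr$, and to the torus. We have $|f_{A_k}-f_{A_{k+1}}|^2\le C\cE_{A_k^+}(f)+C\cE_{A_{k+1}^+}(f)$, and the sets $A_k^+$ have bounded overlap. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The next lemma will let us change the initial state. Its proof is the usual Nash argument \cite{DSC}. Put $w_n=n^2\sqrt\ell$.

\begin{lemma}\label{lem:mixing}
Let $f_v$ be the density of $M_v$ with respect to $u\times\pi_p$. Uniformly in the initial state, $\|f_{\iota n^2}\|$ is bounded for each fixed $\iota>0$, and $\|f_{w_n}-1\|\to0$.
\end{lemma}

\begin{proof}
At time $v_0=CL^2\ell$ the environment has density at most $2$ with respect to $\pi_p$, so $f_{v_0}\le2n^2$. Covering the torus by balls of radius $r\in[L,n]$ and using \eqref{eq:poincare}, we see that every probability density $f$ satisfies
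\[
\|f\|^2\le C(r/n)^2\cE(f)+C(n/r)^2 .
\]
Let $y(t)=\|f_{v_0+n^2t}\|^2$, so that $y'=-2\cE(f_{v_0+n^2t})$. Optimising over $r$ gives $y'\le-cy\min\{y,(n/L)^2\}$ as long as $y$ exceeds a constant. Since $y(0)\le2n^2$ and $L^2\ell=o(n^2)$, the first claim follows. The second then follows from \eqref{eq:gap}.
\end{proof}

\subsection{Homogenisation}

For $\phi:\Z_n^2\to\R$ and a pair $\chi=(\chi_1,\chi_2)$ of functions of the environment, define
\[
\phi^\chi(z,\eta)=\phi(z)+\sum_i\nabla_i\phi(z)\,\chi_i(T_z\eta),\qquad a_{ij}=\delta_{ij}+\chi_i\circ T_{e_j}-\chi_i .
\]
Then
\begin{equation}\label{eq:twoscale}
\nabla_j\phi^\chi(z)=\sum_i\nabla_i\phi(z)\,a_{ij}(T_z\eta)+\sum_i\nabla_j\nabla_i\phi(z)\,\chi_i(T_{z+e_j}\eta).
\end{equation}
Now minimise $\cD(\xi,\chi)+\mu\sum_e\bE(\partial_e\chi)^2$ over scalar functions $\chi$ of the environment on the torus. By the symmetries of the square, the minimum equals $\frac12D_n|\xi|^2$ for a number $D_n\le1/2$, the diffusion constant of the walk. Let $\chi_i^*$ be the minimiser of mean zero for $\xi=e_i$. Below, $\Delta$ is the discrete Laplacian.

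\begin{lemma}\label{lem:homog}
For all $f$ and $\phi$,
\[
\Big|\cE(f,\phi^{\chi^*})+\tfrac12D_n\langle\Delta\phi,f\rangle\Big|\le CL\Big(\sum_z(\Delta\phi)^2\Big)^{1/2}\cE(f)^{1/2}.
\]
\end{lemma}

\begin{proof}
Since the minimum is at most $1/4$, we have $\bE[\eta_ja_{ij}^2]\le1$ and $\bE(\chi_i^*)^2\le L^2$. The Euler--Lagrange equation for $\chi_i^*$, tested against $\chi^*_j$, gives $\frac14\bE[\eta_ja_{ij}]=\frac12D_n\delta_{ij}$. Tested against $\sum_zF(z,T_{-z}\eta)$, for an arbitrary function $F$, it gives
\[
\sum_z\bE\Big[\frac14\sum_j(\eta_ja_{ij})\circ T_z\;\nabla_jF(z)+\mu\sum_e\partial_e(\chi^*_i\circ T_z)\,\partial_eF(z)\Big]=0 .
\]
Take $F=f\nabla_i\phi$, sum over $i$, and compare with \eqref{eq:twoscale}. This yields
\[
\cE(f,\phi^{\chi^*})=\frac14\sum_{z,i,j}\nabla_j\nabla_i\phi(z)\,\bE\Big[\eta(z,z+e_j)\Big(\chi_i^*(T_{z+e_j}\eta)\nabla_jf(z)-a_{ij}(T_z\eta)f(z+e_j)\Big)\Big].
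\]
Note that $\sum_{z,i,j}(\nabla_j\nabla_i\phi)^2=\sum_z(\Delta\phi)^2$. By Cauchy--Schwarz, the first term is within the stated error. By \eqref{eq:ES}, so is the cost of replacing $f$ by $\bar f$ in the second term. What remains is $-\frac12D_n\langle\Delta\phi,f\rangle$.
\end{proof}

\section{Hitting times}\label{sec:hitting}

Put $R=t_*/n^2$ and $h_x(z,\eta)=R-n^{-2}\E_{z,\eta}[\sigma_x]$. Then $m(h_x)=0$, $h_x=R$ at $x$, and $\cL h_x=n^{-2}$ away from $x$. Hence
\begin{equation}\label{eq:hx}
\cE(h_x,f)=f(x)-m(f)\qquad\text{if $f$ is constant at $x$.}
\end{equation}
In particular $\cE(h_x)=R$. With $f_*=1-h_x/R$ we also get
\begin{equation}\label{eq:dirichlet}
\cE(f)=\frac{m(f)^2}R+\cE\big(f-m(f)f_*\big)\qquad\text{if $f$ vanishes at $x$.}
\end{equation}
To find $R$ we must therefore minimise the energy. It is convenient to define
\[
\cI(f)=\frac{\ell}{\pi\bD}\,\cE(f),\qquad\rho(\beta)=\frac{\min\{\beta,\alpha\}}\theta+(\beta-\alpha)^+,\quad\beta\in[0,1].
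\]
One should think of $\rho(\beta)$ as the resistance between a vertex and distance $n^\beta$. Note that $\rho(1)=\rho$. All $o(1)$ terms in this section are uniform in $f$.

\subsection{Lower bounds on the energy}

On $\Z^2$, define
\[
G(z,z')=\int_0^\infty e^{-t/(n^2\ell)}p_t(z,z')\,dt,\qquad K(z,z')=1-\ell^{-1}\log(1\vee|z-z'|).
\]
Call $z$ \emph{good} if $z\in\cC$ and $|\pi\bD\ell^{-1}G(z,z')-K(z,z')|\le\eps_n$ for all $z'\in\cC\cap B(z,n)$. Integrating Theorem \ref{th:static}(i) over time shows that we can choose $\eps_n\to0$ so that $\bP(0\text{ is good})\to\theta$. For signed measures, $K(\nu,\nu')$ denotes the double sum of $K$, and $|\nu|$ denotes total variation.

\begin{lemma}\label{lem:frozen}
For every $f$ and $x$ there are a number $a$ and a random variable $I\ge0$ with
\[
|a-m(f)|^2\le o(1)\,\cI(f),\qquad\bE I\le(1+o(1))\,\cI(f),
\]
such that every signed measure $\nu$ on the good vertices of $B(x,ne^{-\sqrt\ell})$ satisfies
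\begin{equation}\label{eq:frozen}
\nu(f-a)^2\le I\,\big(K(\nu,\nu)+\eps_n|\nu|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By the pigeonhole principle there is $r\in[ne^{-\sqrt\ell},n/20]$ such that $A=B(x,4r)\setminus B(x,r)$ satisfies $\cE_{A^+}(f)\le C\ell^{-1/2}\cE(f)$. Put $a=f_A$. By \eqref{eq:gap}, $|a-m(f)|^2\le C\sqrt\ell\,\cE(f)$.

Let $\tilde f=\zeta(f-a)$, where $\zeta$ is a cutoff at scale $r$ that equals $1$ on $B(x,2r)$ and $0$ outside $B(x,3r)$. By \eqref{eq:cutoff} and \eqref{eq:poincare}, $\cE(\tilde f)\le(1+o(1))\cE(f)$ and $\sum_z\bE\tilde f^2\le Cn^2\cE(f)$. Regard $\tilde f$ as a function on $\Z^2$ and let
\[
I=\frac\ell{\pi\bD}\sum_z\Big[\frac14\sum_j\eta(z,z+e_j)(\nabla_j\tilde f(z))^2+\frac{\tilde f(z)^2}{n^2\ell}\Big].
\]
The sum is the quadratic form of $G^{-1}$, so \eqref{eq:frozen} is the Cauchy--Schwarz inequality.
\end{proof}

If at least a fraction $\theta/2$ of $B(z,r)$ is good, let $\nu_{z,r}$ be the uniform probability measure on its good vertices. Otherwise $\nu_{z,r}$ is undefined, and this has probability $o(1)$ when $r\to\infty$. For $\beta\in(0,1)$, put
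\begin{equation}
J_{x,\beta}(f)=\bE\big[\nu_{x,n^\beta}(f^2);\ x\text{ is good and }\nu_{x,n^\beta}\text{ is defined}\big].
\end{equation}
This quantity will be used for the truncation in Section \ref{sec:isolated}. Finally, let
\[
\theta'=\inf_{y\ne0}\bP(0\in\cC\text{ or }y\in\cC),\qquad\rho'=1-\alpha+\alpha/\theta'.
\]
We have $\theta'>\theta$: with probability bounded below, the four edges at $0$ are closed and $y$ percolates in a half-plane that avoids $0$. Thus $\rho'<\rho$ when $\alpha>0$.

\begin{proposition}\label{prop:energy}
Fix $\beta,\eps\in(0,1)$. Then $(1+o(1))\cI(f)$ is at least
\begin{enumerate}
\item[(a)] $m(f)^2/\rho$, if $f$ vanishes at some vertex $y$;
\item[(b)] $J_{x,\beta}(f)/(\theta\rho(\beta))$, if $f$ vanishes at $x$;
\item[(c)] the sum of these two, if $f$ vanishes at $x$ and $y$ and $n^\beta\le|x-y|\le n^{1-\eps}$;
\item[(d)] $m(f)^2/\rho'$, if $\alpha>0$, $f$ vanishes at $x$ and $y$, and $0<|x-y|\le n^{\alpha/2}$;
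\item[(e)] $m(f)^2/(1-\beta)$, if $f$ vanishes on $B(x,n^\beta)$.
\end{enumerate}
\end{proposition}

In the proof we first bound the energy in each frozen environment, by splitting it over almost orthogonal ranges of scales. The dynamics enter only through \eqref{eq:poincare}, which says that averages of $f$ over balls of radius at least $L$ hardly depend on the environment.

\begin{pro\
of}
\end{pro\
of}
\begin{proof}
Take $a$ and $I$ from Lemma \ref{lem:frozen}, with $x=y$ in case (a). Fix $\iota>0$. Suppose that at most four measures $\nu_i$ as in that lemma satisfy $|\nu_i|\le2$ and $K(\nu_i,\nu_j)=l_i\delta_{ij}+o(1)$. Applying \eqref{eq:frozen} to $\sum_i\nu_i(f-a)(l_i+\iota)^{-1}\nu_i$ gives, for large $n$,
\begin{equation}\label{eq:bessel}
\sum_i\frac{\nu_i(f-a)^2}{l_i+\iota}\le I .
\end{equation}
For $y$ we use $\nu_1=\delta_y-\nu_{y,L}$ and $\nu_2=\nu_{y,L}$, with $l_1=\alpha$ and $l_2=1-\alpha$. For $x$ we use
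\begin{align*}
&\nu_3=\delta_x-\nu_{x,n^\beta},\quad l_3=\beta,&&\text{if }\beta\le\alpha,\\
&\nu_3=\delta_x-\nu_{x,L},\quad\nu_4=\nu_{x,L}-\nu_{x,n^\beta},\quad l_3=\alpha,\quad l_4=\beta-\alpha,&&\text{if }\beta>\alpha.
\end{align*}
In each environment we keep those measures that are defined and are supported on good vertices.

Since $\nu_{z,r}\le Cq_{z,r}$, we have $K(\delta_{z'},\nu_{z,r})=1-\ell^{-1}\log\max\{r,|z-z'|\}+o(1)$ uniformly. This gives the required values of $K$ within each of the two groups. In case (c), the potentials $K(\delta_{z'},\nu_3)$ and $K(\delta_{z'},\nu_4)$ are bounded, and they are $o(1)$ outside $B(x,n^\beta/\ell)$. That ball has mass $o(1)$ under $\delta_y$ and $\nu_{y,L}$. So \eqref{eq:bessel} applies to both groups together.

For $r\ge L$, \eqref{eq:poincare} gives
\begin{equation}\label{eq:conc}
\bE\big[\nu_{z,r}\big((f-f_{B(z,r)})^2\big);\ \nu_{z,r}\text{ is defined}\big]\le C\cE(f)=o(1)\,\cI(f).
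\end{equation}
Let $b=f_{B(y,L)}$. Up to a factor $1-o(1)$ and an additive error $o(1)\cI(f)$, the terms $i=1,2$ in \eqref{eq:bessel} have expectation at least
\[
\frac{\theta b^2}{\alpha+\iota}+\frac{(m(f)-b)^2}{1-\alpha+\iota}\ge\frac{m(f)^2}{\rho+C\iota}.
\]
If $\beta>\alpha$, the same computation bounds the terms $i=3,4$ from below by $f_{B(x,n^\beta)}^2/(\rho(\beta)+C\iota)$, with the same errors. By \eqref{eq:conc}, $J_{x,\beta}(f)\le(\theta+o(1))f_{B(x,n^\beta)}^2+o(1)\cI(f)$.

If $\beta\le\alpha$, put $r=n^\beta$ and let $v$ be the variance of $f$ under $\nu_{x,r}$. The measure $\nu=(f-\nu_{x,r}(f))\nu_{x,r}$ has total mass zero, $\nu(f-a)=v$ and $|\nu|^2\le v$. Schur's test for the kernel $\log(2r/(1\vee|z-z'|))$ gives $K(\nu,\nu)\le Cv/\ell$. So $v\le o(1)I$ by \eqref{eq:frozen}. The term $i=3$ therefore has expectation at least $(J_{x,\beta}(f)-o(1)\cI(f))/(\beta+\iota)$, and $\beta=\theta\rho(\beta)$.

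Letting $\iota\to0$ proves (a), (b) and (c). For (d), use $\nu_2=\nu_{x,L}$ and, whenever $x$ or $y$ is good, $\nu_1=\delta_z-\nu_{x,L}$ with $z$ a good vertex among the two. This replaces $\theta$ by $\theta'$ in the proof of (a). For (e), use the single measure $\nu_{x,n^\beta}$.
\end{proof}

\subsection{An almost optimal function}

\begin{lemma}\label{lem:test}
There are functions $f_0=f_{0,n}$ vanishing at $x$ such that $m(f_0)\to1$, $\cI(f_0)\to1/\rho$, and, for every $\beta\in(0,1)$,
\[
J_{x,\beta}(f_0)\to j_\beta:=\theta\rho(\beta)^2/\rho^2 .
\]
\end{lemma}

\begin{proof}
Let $x=0$. Define
\[
\phi_1(z)=\frac1\rho\,\rho\Big(\frac1\ell\log^+\frac{\min\{|z|,n/4\}}\ell\Big),
\]
and let $\phi_0$ be the maximum of $\phi_1$ and of the value that this formula takes at radius $L/\ell$. Then $\phi_0=\phi_1$ outside $B(0,L/\ell)$, both means tend to $1$, and
\[
\sum_z|\nabla\phi_1|^2=\frac{2\pi}{\ell\rho^2}\Big(\frac\alpha{\theta^2}+1-\alpha+o(1)\Big),\qquad\sum_z|\nabla\phi_0|^2=\frac{2\pi}{\ell\rho^2}\big(1-\alpha+o(1)\big).
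\]
The squares of their second differences sum to $o(1/\ell)$.

Fix $\iota>0$ and take $\chi$ from Theorem \ref{th:static}(iii). Let $F$ be the event that $0$ is connected to distance $k$, where $k$ is fixed and $\bP(F)\le\theta+\iota$. On $F$, put $f_0=\phi_1^\chi$. On $F^c$, put $f_0=0$ on the cluster of $0$ and $f_0=\phi_0^\chi$ elsewhere.

No open edge leaves a cluster, so the change on the cluster of $0$ does not increase the jump part of $\cE$. The gradients of $\phi_0$ and $\phi_1$ vanish on $B(0,\ell/2)$. Wherever they do not vanish, the edges used by $\chi$ are therefore independent of $F$. By \eqref{eq:twoscale}, the jump part of $\cI(f_0)$ is at most
\[
\rho^{-2}\big(\theta\cdot\alpha/\theta^2+1-\alpha\big)+C\iota+o(1)=1/\rho+C\iota+o(1).
\]
The refresh part of $\cE(f_0)$ is at most
\[
C(\iota)\,\mu\sum_z\big(|\nabla\phi_0|^2+|\nabla\phi_1|^2+(\phi_0-\phi_1)^2\big)\le C(\iota)\big(\mu/\ell+\ell^{-2}\big)=o(1/\ell).
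\]
If $0$ is good then $F$ holds, and $\phi_1^\chi=\rho(\beta)/\rho+o(1)$ on all but a vanishing fraction of $B(0,n^\beta)$. This gives the limit of $J_{0,\beta}(f_0)$. Now let $\iota\to0$ slowly, and use Proposition \ref{prop:energy}(a) for the lower bound on $\cI(f_0)$.
\end{proof}

\begin{corollary}\label{cor:R}
We have $R\sim\rho\ell/(\pi\bD)$ and $D_n\to\bD$.
\end{corollary}

\begin{proof}
The first claim follows from \eqref{eq:dirichlet}, Proposition \ref{prop:energy}(a) and Lemma \ref{lem:test}. Since $\mu\to0$, Theorem \ref{th:static}(iii) gives $\limsup D_n\le\bD$.

For the converse, fix $\beta\in(\alpha,1)$. Let $\phi$ be a smoothed linear function of $\log|z|$ that rises from $0$ at radius $2n^\beta$ to $1$ at radius $n/4$, and is constant elsewhere. Then $\sum_z|\nabla\phi|^2\sim2\pi/((1-\beta)\ell)$ and $\sum_z(\Delta\phi)^2\le Cn^{-2\beta}$. Lemma \ref{lem:homog} with $f=\phi^{\chi^*}$ gives $\cI(f)=D_n/(\bD(1-\beta))+o(1)$. Since $m(f)\to1$, Proposition \ref{prop:energy}(e) gives $\liminf D_n\ge\bD$.
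\end{proof}

\begin{proof}[Proof of Theorem \ref{th:first}: hitting times and upper bound]
By \eqref{eq:gap}, $\|h_y\|^2\le CR$, so the function $\E_\cdot[\sigma_y]=t_*(1-h_y/R)$ has norm $(1+o(1))t_*$. By Lemma \ref{lem:mixing},
\[
t_*\le t_{\hit}\le\max_{x,\eta_0,y}\E_{x,\eta_0}[\sigma_y]\le w_n+(1+o(1))t_*=(1+o(1))t_* .
\]
Corollary \ref{cor:R} gives the asymptotics of $t_*$. Matthews' argument \cite{Matthews}, which is adapted to this model in \cite[Section 2]{Markering}, bounds $t_{\cov}$ by the maximum in the last display times $1+\frac12+\dots+\frac1{n^2}$. Hence $t_{\cov}\le(2+o(1))\ell t_*$.
\end{proof}

\section{The probability that distant vertices are unvisited}\label{sec:eigen}

Let $g_n$ be the function of mean zero on $\Z_n^2$ with $-\Delta g_n=2\pi(\delta_0-n^{-2})$. We use the standard facts that $g_n(z)=\log(n/(1\vee|z|))+O(1)$, that $|\nabla g_n(z)|\le C/(1\vee|z|)$, and that $g_n(z)\to g(w)$ when $z/n\to w\ne0$.

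For $\psi:\Z_n^2\to\R$, let $U\psi$ be the function with $m(U\psi)=0$ and $\cE(U\psi,f)=\langle\psi,f-m(f)\rangle$ for all $f$. We say that $\psi$ \emph{has scale $k$} if $\sum_z\psi(z)=0$ and $|\psi|\le C(q_{x_0,ne^{-k}}+n^{-2})$ for some $x_0$. Put
\[
\eps_0=(1-\alpha)/4,\qquad r_0=n^{1-3\eps_0},\qquad r_1=n^{1-2\eps_0}.
\]
Then $L/r_0\le n^{-c}$ and $r_0/r_1\le n^{-c}$.

Call $f$ \emph{regular at $y$} if $\cE(f)\le C\ell$ and $|\cL f|\le Cr_1^{-2}$ on $B(y,r_1/2)$. We first show that such a function can be made constant near $y$ at almost no cost. The proof is Widman's hole-filling argument \cite{Widman}.

\begin{lemma}\label{lem:flat}
If $f$ is regular at $y$, there is a function $f'$ that equals $\langle q_{y,r_0},f\rangle$ on $B(y,r_0)$, equals $f$ outside $B(y,2r_0)$, and satisfies $\cE(f-f')\le n^{-c}$.
\end{lemma}

\begin{proof}
Put $e(r)=\cE_{B(y,r)}(f)$. For $r_0\le r\le r_1/10$, let $A=B(y,4r)\setminus B(y,r)$ and $F=f-f_A$. Let $\zeta$ be a cutoff at scale $r$ that equals $1$ on $B(y,2r)$ and $0$ outside $B(y,3r)$. Apply on each edge the identity
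\[
(\zeta F-\zeta'F')^2=(F-F')(\zeta^2F-\zeta'^2F')+FF'(\zeta-\zeta')^2,
\]
where primes denote values at the other endpoint. Together with \eqref{eq:poincare}, this gives
\[
e(r/2)\le\cE(\zeta F)\le\cE(f,\zeta^2F)+Cr^{-2}\sum_A\bE F^2\le C(r/r_1)^2\sqrt\ell+C\big(e(5r)-e(r/2)\big).
\]
Thus $e(r/2)\le(1-c)e(5r)+C(r/r_1)^2\sqrt\ell$. Iterating, we get $e(5r_0)\le n^{-c}$. Now take $f'=f-\zeta_0(f-\langle q_{y,r_0},f\rangle)$, where $\zeta_0$ is a cutoff between $B(y,r_0)$ and $B(y,2r_0)$, and use \eqref{eq:cutoff} and \eqref{eq:poincare}.
\end{proof}

\begin{lemma}\label{lem:gram}
Let $|x-y|\ge r_1$, and let $\psi$ have scale $k\in[1,\eps_0\ell]$. Up to errors $O(n^{-c})$,
\begin{equation}\label{eq:gram}
\cE(h_x,h_y)=\frac{g_n(x-y)}{\pi D_n},\qquad\cE(h_x,U\psi)=\frac{(g_n*\psi)(x)}{\pi D_n},\qquad\cE(U\psi)=\frac{\langle\psi,g_n*\psi\rangle}{\pi D_n}.
\end{equation}
Moreover, for all $x_0$ and $n^{1-\eps_0}\le r\le n$,
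\begin{equation}\label{eq:hsquare}
\langle q_{x_0,r},h_x^2\rangle\le C\big(1+\log(n/r)\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let each of $\psi,\psi'$ either have scale $k$ or be of the form $q_{z,r_0}$. By \eqref{eq:gap}, $\cE(U\psi')\le C\ell$. For $\phi=g_n*\psi/(\pi D_n)$, Lemma \ref{lem:homog} gives $\cE(U\psi-\phi^{\chi^*})^{1/2}\le CL/r_0$. Therefore
\begin{equation}\label{eq:UU}
\cE(U\psi,U\psi')=\frac{\langle\psi',g_n*\psi\rangle}{\pi D_n}+O(n^{-c}).
\end{equation}
If $f$ is regular at $x$, then \eqref{eq:hx} applied to the function $f'$ of Lemma \ref{lem:flat} shows that
\[
\cE(h_x,f)=\langle q_{x,r_0},f\rangle-m(f)+O(n^{-c})=\cE(Uq_{x,r_0},f)+O(n^{-c}).
\]
Here $U\psi$ and $h_y$ are regular at $x$, and $Uq_{x,r_0}$ is regular at $y$. So in \eqref{eq:gram} we may replace $h_x$ and $h_y$ by $Uq_{x,r_0}$ and $Uq_{y,r_0}$. Now \eqref{eq:gram} follows from \eqref{eq:UU} and the bound on $\nabla g_n$.

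By \eqref{eq:poincare} on balls of radius $r_0$, the left side of \eqref{eq:hsquare} is at most
\[
C(r_0/r)^2R+C\sum_zq_{x_0,2r}(z)\,\langle q_{z,r_0},h_x\rangle^2 .
\]
The number $\langle q_{z,r_0},h_x\rangle=\cE(Uq_{z,r_0},h_x)$ is always $O(\ell)$. We have just seen that it is $O(1+\log(n/|x-z|))$ when $|x-z|\ge r_1$. Since $r_1/r\le n^{-c}$, this proves \eqref{eq:hsquare}.
\end{proof}

For $t$ of order $\ell^2$ and $\psi$ of sum zero, define
\begin{equation}
V_\psi=-\sqrt{\frac{\pi D_n}{2t}}\,\psi,\qquad\Phi_n(\psi)=\int_0^{n^2t}V_\psi(X_v)\,dv,\qquad\gamma_n^2=\frac{2t}{\pi D_nR^2}.
\end{equation}
Thus $\Phi_n$ is the centred and rescaled occupation measure of the walk, with its sign reversed.

\begin{proposition}\label{prop:eigen}
Fix a bound on $|S|$ and the constant in the definition of scale. There is $\eps>0$ such that the following holds for $t\asymp\ell^2$ and $1\le k\le\eps\ell$. If the vertices of $S$ are at mutual distance at least $ne^{-k}$ and $\psi$ has scale $k$, then $\lambda=\lambda(S,V_\psi)$ satisfies
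\begin{equation}\label{eq:eigen}
-t\lambda=-|S|\frac tR+\gamma_n^2\sum_{\{x,y\}\subset S}g_n(x-y)+\gamma_n\sum_{x\in S}(g_n*\psi)(x)+\frac12\langle\psi,g_n*\psi\rangle+O\Big(\frac{k^2}\ell\Big).
\end{equation}
If $k$ is bounded, then also
\begin{equation}\label{eq:prefactor}
\sup_{t'\ge0}\big\|e^{t'\lambda}e^{-t'H_{S,V_\psi}}1-1\big\|\to0 .
\end{equation}
In that case the inequality in \eqref{eq:FK} is an asymptotic equality.
\end{proposition}

\begin{proof}
Write $V=V_\psi$ and $v=UV$. The ground state can be taken nonnegative. So $\lambda$ is the minimum, over functions $F$ with $m(F)=0$ and $F=-1$ at $S$, of
\[
\frac{Q(F)-\langle V,F^2\rangle}{1+\|F\|^2},\qquad\text{where}\quad Q(F)=\cE(F)-2\langle V,F\rangle=\cE(F-v)-\cE(v).
\]
For $x,y\in S$, put $\Gamma_{xy}=\cE(h_x,h_y)$ and $b_x=\cE(h_x,v)$. By \eqref{eq:gram}, $\Gamma$ has diagonal $R$ and other entries $O(k)$. Also $b_x=O(k/\ell)$ and $\cE(v)=O(k/\ell^2)$. Define
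\[
c=\Gamma^{-1}(1+b),\qquad F_*=v-\sum_{x\in S}c_xh_x,
\]
so that $c_x=O(1/\ell)$ if $\eps$ is small. By \eqref{eq:hx}, every competitor $F$ has $\cE(h_x,F)=-1=\cE(h_x,F_*)$ for $x\in S$. Hence $Q(F)=Q(F_*)+\cE(F-F_*)$, and
\begin{align*}
Q(F_*)&=(1+b)^T\Gamma^{-1}(1+b)-\cE(v)\\
&=\frac{|S|+2\sum_xb_x}R-\frac1{R^2}\sum_{x\ne y}\Gamma_{xy}-\cE(v)+O\Big(\frac{k^2}{\ell^3}\Big).
\end{align*}
By \eqref{eq:gram}, $-tQ(F_*)$ equals the right side of \eqref{eq:eigen}. It remains to show that $\lambda=Q(F_*)+O(k^2/\ell^3)$.

By \eqref{eq:gap} and \eqref{eq:hsquare}, both $\|F_*\|^2$ and $\langle q_{x_0,ne^{-k}},F_*^2\rangle$ are $O(k^2/\ell^2)$. Applying \eqref{eq:gap} to $F-F_*$ and using $Q(F_*)=O(1/\ell)$, we obtain
\[
|\langle V,F^2\rangle|+|Q(F_*)|\,\|F\|^2\le\frac{Ck^2}{\ell^3}+\frac{Ck}\ell\,\cE(F-F_*).
\]
For small $\eps$ we have $Ck/\ell\le1$, and the lower bound on $\lambda$ follows.

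For the upper bound it suffices to find a competitor with $\cE(F-F_*)\le n^{-c}$. Use Lemma \ref{lem:flat} to make $v$ and each $h_x$ constant at every vertex of $S$, and then subtract their means. By \eqref{eq:hx}, the values of the modified functions on $S$ are $b+O(n^{-c})$ and $\Gamma+O(n^{-c})$. A change of $O(n^{-c})$ in the coefficients $c_x$ therefore gives a combination that equals $-1$ at $S$.

Finally, let $k$ be bounded, and let $\varphi\ge0$ be a ground state with $\|\varphi\|=1$. Since $n^2|V|\le C/\ell$, we have $\cE(\varphi)=O(1/\ell)$. So $\|\varphi-1\|\to0$ by \eqref{eq:gap}. The operator $e^{t'\lambda}e^{-t'H_{S,V}}$ is a contraction that fixes $\varphi$, and this gives \eqref{eq:prefactor}.
\end{proof}

\section{Unvisited vertices are isolated}\label{sec:isolated}

To include the case $\alpha=0$, we allow the set of targets to be sparse. Fix $\delta\in[0,1/2]$ with $\alpha+\delta>0$. Let $\Lambda$ be the set of vertices whose coordinates are multiples of $\lfloor n^\delta\rfloor$ in $[0,n-\lfloor n^\delta\rfloor]$. For $\delta=0$ this is the whole torus. Fix $s\in\R$ and put
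\begin{equation}
t=t(s)=R(\log|\Lambda|+s),\qquad\gamma^2=4(1-\delta)/\rho<4 .
\end{equation}
By Corollary \ref{cor:R}, $\gamma_n\to\gamma$. By Proposition \ref{prop:eigen},
\begin{equation}\label{eq:onepoint}
\P(x\in\cV_t)=(1+o(1))\,e^{-s}/|\Lambda|,
\end{equation}
locally uniformly in $s$.

\begin{proposition}\label{prop:isolated}
We have
\[
\lim_{\iota\to0}\limsup_{n\to\infty}\max_{x\in\Lambda}\P\big(\exists\,y\in\Lambda\cap\cV_t:\ 0<|x-y|\le\iota n\ \big|\ x\in\cV_t\big)=0 .
\]
\end{proposition}

A union bound over $y$ is not enough in general. It is dominated by paths that spend unusually little time near $x$. For each range of distances we first show that such paths are unlikely given $x\in\cV_t$, and then take a union bound over the remaining paths.

\begin{proof}
\emph{Large distances.} Choose $\kappa\in(0,1)$ with $\gamma^2/2+\gamma\kappa<2$. For an integer $k\in[1,\eps\ell]$, let $Y_k=\Phi_n(q_{x,ne^{-k}}-n^{-2})$, and let $ne^{-k}\le|x-y|\le ne^{1-k}$. For the corresponding $\psi$, each of $(g_n*\psi)(x)$, $(g_n*\psi)(y)$, $\langle\psi,g_n*\psi\rangle$ and $g_n(x-y)$ equals $k+O(1)$. By \eqref{eq:FK}, \eqref{eq:eigen} and \eqref{eq:onepoint},
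\begin{align*}
\E\big[e^{\kappa Y_k}\,\big|\,x\in\cV_t\big]&\le C\exp\big(k(\kappa\gamma_n+\kappa^2/2+C\eps)\big),\\
\E\big[e^{-\gamma_nY_k};\,y\in\cV_t\,\big|\,x\in\cV_t\big]&\le C|\Lambda|^{-1}\exp\big(k(-\gamma_n^2/2+C\eps)\big),
\end{align*}
where $C$ does not depend on $\eps$. There are at most $Ce^{-2k}|\Lambda|$ such vertices $y$ in $\Lambda$. Split according to whether $Y_k>(\gamma_n+\kappa)k$. The conditional probability that one of these $y$ is unvisited is then at most
\[
C\exp\big(-k(\kappa^2/2-C\eps)\big)+C\exp\big(-k(2-\gamma_n^2/2-\gamma_n\kappa-C\eps)\big).
\]
Fix $\eps$ so small that this is at most $Ce^{-ck}$. Summing over $k\ge\lfloor\log(1/\iota)\rfloor$ deals with $n^{1-\eps/2}\le|x-y|\le\iota n$.

\emph{Small distances.} If $\delta>0$, fix $\beta_0\in(0,\delta)$. Then no $y\in\Lambda$ has $0<|x-y|\le n^{\beta_0}$. If $\delta=0$, then $\alpha>0$, and we fix $0<\beta_0<\min\{\alpha/2,\rho/\rho'-1\}$. Note from \eqref{eq:gap} that
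\begin{equation}\label{eq:mean}
m(f)^2\ge1-C\cI(f)/\ell\qquad\text{if }\|f\|=1 .
\end{equation}
So Proposition \ref{prop:energy}(d) and \eqref{eq:FK} give $\P(x,y\in\cV_t)\le n^{-2\rho/\rho'+o(1)}$ for $0<|x-y|\le n^{\beta_0}$. The sum over these $y$ is $o(n^{-2})$, as required.

\emph{Intermediate distances.} Fix $\beta\in[\beta_0,1-\eps/2]$ and a new small $\kappa>0$. Write $J=J_{x,\beta}$. There is a function $W\ge0$ of the state of $M$ such that $J(f)=\sum_z\bE[Wf^2]$; it is obtained by averaging over the variables used to extend $\eta$. Put
\[
O=\frac1t\int_0^{n^2t}W(M_v)\,dv,\qquad\omega=2(1-\delta)\rho .
\]
Then $t\cE=(\omega+o(1))\ell\,\cI$ and $\P(x\in\cV_t)=n^{-\omega/\rho+o(1)}$. By \eqref{eq:FK}, for $a\in\R$,
\begin{equation}\label{eq:chernoff}
\E\big[n^{a\omega O};\,S\subset\cV_t\big]\le n^{-\omega\inf_f\{(1+o(1))\cI(f)-aJ(f)\}},
\end{equation}
where the infimum is over $f\ge0$ that vanish at $S$ and have $\|f\|=1$.

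First take $S=\{x\}$, and suppose that $\cI(f)\le1/\rho+\kappa'$ for a small $\kappa'>0$. By \eqref{eq:mean}, \eqref{eq:dirichlet} and Corollary \ref{cor:R}, we have $\cI(f)\ge1/\rho-o(1)$ and $\cI(f-f_*)\le\kappa'+o(1)$. In the same way, $\cI(f_0-f_*)\to0$ for the function $f_0$ of Lemma \ref{lem:test}. Now $J^{1/2}$ is a seminorm, and by Proposition \ref{prop:energy}(b) it is at most $C\cI^{1/2}$ on functions vanishing at $x$. So $J(f)\ge j_\beta-\kappa/2$ if $\kappa'$ is small enough.

Since $j_\beta\le1$, it follows that for $a=-\kappa'/2$ the infimum in \eqref{eq:chernoff} is at least $1/\rho+|a|(j_\beta-\kappa/2)-o(1)$. By Markov's inequality,
\begin{equation}\label{eq:typical}
\P\big(O<j_\beta-\kappa\,\big|\,x\in\cV_t\big)\le n^{-c}.
\end{equation}

Next take $S=\{x,y\}$ with $n^\beta\le|x-y|\le n^{1-\eps/2}$, and let $a=(1-\kappa)/(\theta\rho(\beta))$. By Proposition \ref{prop:energy}(c) and \eqref{eq:mean}, the infimum in \eqref{eq:chernoff} is at least $(1-\kappa)/\rho$. Since $aj_\beta=(1-\kappa)\rho(\beta)/\rho^2$, we get
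\begin{equation}\label{eq:pair}
\P\big(y\in\cV_t,\ O\ge j_\beta-\kappa\,\big|\,x\in\cV_t\big)\le n^{-\omega\rho(\beta)/\rho^2+C\kappa},
\end{equation}
with $C$ independent of $\kappa$ and $\beta$. There are at most $Cn^{2(\beta+\kappa-\delta)}$ vertices $y\in\Lambda$ with $0<|x-y|\le n^{\beta+\kappa}$, and
\[
\frac{\omega\rho(\beta)}{\rho^2}-2(\beta-\delta)=2(1-\delta)\Big(\frac{\rho(\beta)}\rho-\beta\Big)+2\delta(1-\beta).
\]
The function $\rho(\cdot)$ is concave, and it is not linear if $\alpha>0$. As $\alpha+\delta>0$, the right side is bounded away from zero on $[\beta_0,1-\eps/2]$. For small $\kappa$, \eqref{eq:typical} and \eqref{eq:pair} therefore show that the distances between $n^\beta$ and $\min\{n^{\beta+\kappa},n^{1-\eps/2}\}$ contribute $o(1)$. Finitely many such ranges cover all intermediate distances.
\end{proof}

\section{The limit law}\label{sec:limit}

We keep the notation of Section \ref{sec:isolated}, write $Z=Z_\gamma$, and prove the following version of Theorem \ref{th:limit}.

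\begin{theorem}\label{th:general}
Under $\P$, the point process $\Xi_n=\sum_{x\in\Lambda}\delta_{(x/n,\,\sigma_x/t_*-\log|\Lambda|)}$ converges in law to the Cox process with intensity $Z(dw)\,e^{-s}ds$.
\end{theorem}

Put $g_w=g(\cdot-w)$. The chaos $Z$ is a function of $\Phi$, and for measurable $\Psi\ge0$ it satisfies \cite{Berestycki,Shamov}
\begin{equation}\label{eq:girsanov}
\E\int\Psi(w,\Phi)\,Z(dw)=\int\E\,\Psi(w,\Phi+\gamma g_w)\,dw .
\end{equation}
Adding $\gamma g_w$ to $\Phi$ multiplies $Z$ by $e^{\gamma^2g_w}$ away from $w$. Using \eqref{eq:girsanov} twice, we get for $\Psi\ge0$ vanishing near the diagonal
\begin{equation}\label{eq:girsanov2}
\E\iint\Psi(w,w',\Phi)\,Z(dw)Z(dw')=\iint e^{\gamma^2g(w-w')}\,\E\,\Psi(w,w',\Phi+\gamma g_w+\gamma g_{w'})\,dw\,dw' .
\end{equation}

Fix $s$ and let $\xi_n=\sum_{x\in\Lambda\cap\cV_{t(s)}}\delta_{x/n}$. We view $\Phi_n$ as a random element of $\R^{\mathbb N}$ by testing it against $n^{-2}\varphi(\cdot/n)$, where $\varphi$ runs through the nonconstant real Fourier modes of $\T^2$. We view $\Phi$ in the same way.

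\begin{lemma}\label{lem:moments}
The pairs $(\xi_n,\Phi_n)$ are tight. In every subsequential limit $(\xi,\Phi)$, the field $\Phi$ is the Gaussian free field, and for continuous $\varphi\ge0$,
\[
\E[\xi(\varphi)\,|\,\Phi]=e^{-s}Z(\varphi),\qquad\Var(\xi(\varphi)\,|\,\Phi)\le e^{-s}Z(\varphi^2).
\]
\end{lemma}

\begin{proof}
Proposition \ref{prop:eigen} with bounded $k$ gives the limits of the Laplace transforms of $\Phi_n$ on the events $\{S\subset\cV_t\}$. Taking $|S|=0,1,2$, we obtain three statements.
\begin{itemize}
\item The field $\Phi_n$ converges in law to $\Phi$.
\item If $x/n\to w$, then given $x\in\cV_t$ it converges in law to $\Phi+\gamma g_w$.
\item If also $y/n\to w'\ne w$, then $|\Lambda|^2\,\P(x,y\in\cV_t)\to e^{-2s+\gamma^2g(w-w')}$, and given this event $\Phi_n$ converges in law to $\Phi+\gamma g_w+\gamma g_{w'}$.
\end{itemize}
Let $N_\iota$ be the number of points of $\xi_n$ that have another point within distance $\iota$. Then $\xi_n(\T^2)\le N_\iota+C\iota^{-2}$. By Proposition \ref{prop:isolated} and \eqref{eq:onepoint}, $\limsup_n\E N_\iota\to0$ as $\iota\to0$. So $\xi_n(\T^2)$ is uniformly integrable, the pairs are tight, and $\xi$ is simple.

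Let $\Psi\ge0$ be a bounded continuous function of finitely many Fourier modes. Uniform integrability, the second statement, \eqref{eq:onepoint} and \eqref{eq:girsanov} give $\E[\xi(\varphi)\Psi(\Phi)]=e^{-s}\E[Z(\varphi)\Psi(\Phi)]$. This is the formula for the conditional mean.

Let $F\ge0$ be continuous on $\T^2\times\T^2$ and vanish near the diagonal. Fatou's lemma, the third statement and \eqref{eq:girsanov2} give
\[
\E\Big[\Psi(\Phi)\iint F\,d\xi\,d\xi\Big]\le e^{-2s}\,\E\Big[\Psi(\Phi)\iint F\,dZ\,dZ\Big].
\]
Let $F$ increase to $\varphi(w)\varphi(w')\mathbf 1_{w\ne w'}$. Since $\xi$ is simple, we obtain $\E[\xi(\varphi)^2-\xi(\varphi^2)\,|\,\Phi]\le e^{-2s}Z(\varphi)^2$, which is the bound on the variance.
\end{proof}

The lemma says that, for very negative $s$, the unvisited set is close to the measure $e^{-s}Z$. It remains to see how the walk then visits these vertices.

\begin{proof}[Proof of Theorem \ref{th:general}]
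Let $S=\{x_1,\dots,x_k\}$ have mutual distances at least $\iota n$, with $k$ and $\iota$ fixed. By \eqref{eq:eigen}, $R\lambda(S',0)\to|S'|$ for every $S'\subset S$. For $0=v_0\le v_1\le\dots\le v_k$, apply the Markov property at the times $v_it_*$, and apply \eqref{eq:prefactor} to each of the sets $\{x_i,\dots,x_k\}$. This gives
\[
\P(\sigma_{x_i}>v_it_*\text{ for all }i)\to\prod_ie^{-(k-i+1)(v_i-v_{i-1})}=e^{-v_1-\dots-v_k}.
\]
So under $\P$ the variables $\sigma_{x_i}/t_*$ are asymptotically independent standard exponentials.

Fix $s$ and condition on the chain up to time $n^2t(s)$. By \eqref{eq:onepoint} and Proposition \ref{prop:isolated}, the set $\Lambda\cap\cV_{t(s)}$ is of the above form with probability close to one, if $\iota$ is small and the bound on $k$ is large. By Lemma \ref{lem:mixing}, after a further time $w_n=o(t_*)$ the chain can be coupled, with high probability, to an independent stationary copy. By \eqref{eq:onepoint}, the expected number of vertices of $\Lambda\cap\cV_{t(s)}$ that are visited during this waiting time tends to zero. Hence, in the limit, the points of $\xi_n$ receive independent second coordinates with density $e^{s-v}$ on $v>s$.

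Let $F\ge0$ be continuous with compact support in $\T^2\times(-\infty,\infty]$, and put
\[
\varphi(w)=\int_\R\big(1-e^{-F(w,v)}\big)e^{-v}\,dv .
\]
Take $s$ below the support of $F$. By the previous paragraph, every limit point of $\E e^{-\Xi_n(F)}$ has the form $\E\prod_{w\in\xi}(1-e^s\varphi(w))$, with $\xi$ as in Lemma \ref{lem:moments}. Given $\Phi$, the variable $e^s\xi(\varphi)$ has mean $Z(\varphi)$ and variance at most $e^sZ(\varphi^2)$. Letting $s\to-\infty$, we conclude that $\E e^{-\Xi_n(F)}\to\E e^{-Z(\varphi)}$. This is the Laplace functional of the Cox process.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit} and of the lower bound in Theorem \ref{th:first}]
We first show that Theorem \ref{th:general} holds from any initial state, provided that $\Lambda$ is translated by an independent uniform vector. The translation has no effect when $\delta=0$.

Fix $s$, and let $A$ be the set of vertices of $\Lambda$ that are not visited during $[2w_n,n^2t(s)]$. By Lemma \ref{lem:mixing} and Theorem \ref{th:general}, it suffices to show that with high probability no vertex of $A$ is visited before time $2w_n$.

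For the interval $[w_n,2w_n]$, Lemma \ref{lem:mixing} lets us assume that the chain is stationary from time $w_n$ on. The claim then follows from \eqref{eq:onepoint}.

For the interval $[0,w_n]$, the same lemma lets us assume that $A$ is independent of this part of the path and that $\P(x\in A)\le Cn^{-2}$ for each $x$. So it is enough to show that the expected range at time $w_n$ is $o(n^2)$. Up to time $\iota n^2$, the expected number of jumps is at most $\iota n^2$. At that time the density of the chain has bounded norm. By \eqref{eq:prefactor}, the stationary chain visits a given vertex within time $w_n$ with probability $o(1)$, so by Cauchy--Schwarz the same holds for our chain after time $\iota n^2$. Letting $\iota\to0$ proves the claim.

For $\alpha>0$ we take $\delta=0$ and obtain Theorem \ref{th:limit}; the formula for $\tau_{\cov}$ is the probability that the Cox process has no point in $\T^2\times(s,\infty]$.

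For any $\alpha\in[0,1)$ and $\delta\in(0,1/2]$, the fact that $Z(\T^2)>0$ almost surely gives, with high probability,
\[
\tau_{\cov}\ge\max_{x\in\Lambda}\sigma_x\ge(2-3\delta)\,\ell\,t_* .
\]
Since $\delta$ is arbitrary and $t_{\cov}\le(2+o(1))\ell t_*$, it follows that $\tau_{\cov}/(2\ell t_*)\to1$ in $L^1$ for every sequence of initial states. Together with Corollary \ref{cor:R}, this completes the proof of Theorem \ref{th:first}.
\end{proof}

\end{document}
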